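# Sharp Error Bounds and Size-Independent Corrections for Quantum Transport with Machine-Learned Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine-learned (ML) Hamiltonians can replace density-functional theory (DFT) in quantum transport simulations, but the resulting currents come without a guarantee. In valence change memory (VCM) cells, a mean absolute error (MAE) of about 3.5 meV has produced a current that is wrong by a factor of 13. Here we determine exactly how large the relative error can be when electrons undergo elastic dephasing. If the local Hamiltonian errors are at most $u$ times the local broadening and $\theta=\operatorname{arsinh}u$, the ML and DFT currents agree within a factor $e^{4\theta}$. So do the transmissions at every energy. This factor is optimal and depends neither on the device size nor on how small the current is. We then correct the ML current with $n$ local DFT evaluations. The logarithmic error drops from $4\theta$ to $8\theta^2+4\theta/\sqrt n$ in root mean square, and the sampling term is asymptotically optimal, constant included. For ballistic transport we prove that no size-independent guarantee of this kind exists, and we give a device-specific test instead. All results are analytical.

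## I. Introduction

*Ab-initio* simulations of amorphous devices require the Hamiltonian of thousands of atoms, which is costly to obtain from DFT. Xia *et al.* [1] predicted it with an equivariant graph neural network (EGNN) for VCM cells of 5,268 atoms, with an MAE of 3.39 to 3.58 meV. Their transmission functions matched DFT only qualitatively, and their current errors ranged from 14% to a factor of 13. Later work reached a matrix error of 39 μeV and more than 20,000 atoms for MoS$_2$/oxide systems [2], or learned the density [3] or the potential [4] instead. These models are validated by comparison with DFT on test structures. Error bounds exist for ground-state observables [5], but they hold to leading order and involve the inverse band gap. We know of no size-independent bound on the relative error of an ML current.

In this work, we prove such a bound, with the best possible constant, for transport with dephasing probes [6], [7]. It applies to formed and broken filaments alike and identifies the weighted error that should replace the MAE. It also yields a correction that is provably more accurate, in the worst case, than the direct use of an ML Hamiltonian as in [1]–[3]. A current accuracy $\delta$ then requires a model accuracy of order $\sqrt\delta$ instead of $\delta$.

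Several ingredients are classical. The sensitivity of a circuit is governed by local energies [8], [9], and the conductivity of a composite lies between a harmonic and an arithmetic mean [10]. Theorem 1 is a quantum counterpart of these facts. It does not follow from them, because one local error changes the transmissions between all pairs of probes. First-order sensitivities of scattering matrices are treated in [11] and their linear fractional transformations in [12]. Our sampling rule is that of Hansen and Hurwitz [13].

## II. Method

### A. Transport Model

Let $H$ be the predicted Hamiltonian and $S$ the overlap matrix, both real symmetric. The device is coupled to finitely many terminals $p$. Each has a complex symmetric self-energy $\Sigma_p(E)$ with broadening
$$\Gamma_p=-2\operatorname{Im}\Sigma_p=W_pW_p^T,$$
where $W_p$ is real and of full column rank. With $W=[W_1,W_2,\dots]$, the Green's function and the scattering matrix are
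$$G=\Big(ES-H-\sum_p\Sigma_p\Big)^{-1},\qquad s=1-iW^TGW.$$
We assume that $G$ exists at the energies considered. The matrix $s$ is symmetric and unitary. The transmission between terminals $p\ne q$ is $T_{pq}=T_{qp}=\|s_{pq}\|_F^2$. Here $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|$ will denote the spectral norm.

Each terminal has a normalized occupation $f_p(E)$, equal to 1 for source terminals and 0 for drain terminals. The remaining terminals are dephasing probes, which draw no net current at any energy:
$$\sum_qT_{pq}(f_p-f_q)=0.$$
The transmission $T(E)$ is the sum of the same expression over the source terminals $p$. Without probes, it is the ballistic transmission. Define
$$D(f,z)=\tfrac12\sum_{p,q}T_{pq}(f_p-f_q)(z_p-z_q).$$
For every vector $z$ equal to 1 on the source and 0 on the drain, summation by parts gives
$$D(f,z)=T,\qquad D(z,z)=T+D(z-f,z-f)\ge T.\tag{1}$$

The current is $I_{pred}=\int T\,d\nu$, assumed positive and finite, where $d\nu/dE$ is $2e/h$ times the Fermi window. Any positive measure $\nu$ is allowed, including an energy grid or a single energy. We introduce the weights
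$$\pi_p=\frac1{2I_{pred}}\int\sum_qT_{pq}(f_p-f_q)^2\,d\nu.\tag{2}$$
They sum to one by (1). In the resistor network with conductances $T_{pq}$, $\pi_p$ is the share of the dissipation attributed to $p$.

### B. Error Setup

Primes denote quantities computed from the DFT Hamiltonian $H'$ with the same $S$, $\Sigma_p$ and $\nu$. The DFT current is $I_{ref}$. We split the prediction error into real symmetric local terms and compare each with the local broadening at the energies considered:
$$H'-H=\sum_pV_p,\qquad -u_p\Gamma_p\preceq V_p\preceq u_p\Gamma_p.\tag{3}$$
Equivalently, $V_p=W_pX_pW_p^T$ with $X_p$ real symmetric and $\|X_p\|\le u_p$. We set $\theta_p=\operatorname{arsinh}u_p$ and $\theta=\max_p\theta_p$. The $u_p$ need not be small, and different probes may act on the same orbitals. Two choices cover the usual architectures.

1. *Node and edge outputs, as in [1], [2].* Let $P_i$ select the orbitals of atom $i$. Attach a probe $\gamma_{ii}P_i$ to each node of the graph and a probe $\gamma_{ij}(P_i+P_j)$ to each edge. Then (3) holds for any error on the graph, with $u_{ij}=\|H'_{ij}-H_{ij}\|/\gamma_{ij}$.

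2. *Potential outputs, as in [4].* Here $(H'-H)_{ab}=\int\phi_a\,\delta v\,\phi_b$, where $\phi_a$ are the basis functions and $\delta v$ is the error of the local potential. Divide space into atomic cells $\Omega_p$ and set $(\Gamma_p)_{ab}=\gamma\int_{\Omega_p}\phi_a\phi_b$. These probes add up to the uniform broadening $\gamma S$. Then (3) holds with $u_p=\sup_{\Omega_p}|\delta v|/\gamma$, however ill-conditioned $S$ is.

### C. Simulation Workflow

Let $F$ be the diagonal matrix equal to $f_p$ on block $p$, and let
$$\Theta_p=\operatorname{arsinh}X_p,\qquad \Phi_p=(X_p+i)(1+X_p^2)^{-1/2}.$$
We define the local correction
$$m_p=\frac2{I_{pred}}\int\operatorname{Re}\operatorname{Tr}\Big[\Theta_p\Phi_p\big(f_p^2s_{pp}-(sFs^\dagger Fs)_{pp}\big)\Big]d\nu.\tag{4}$$
It depends only on the ML solution and on the single error term $V_p$. We call the evaluation of one $V_p$ a *spot check*. In practice it would be a DFT calculation on a fragment around $p$, which relies on electronic nearsightedness [14].

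The workflow has three steps. First, solve the transport problem with $H$ and compute $\pi$. Second, draw terminals $p_1,\dots,p_n$ independently from $\pi$ and check them. Third, return
$$I_{corr}=I_{pred}\exp\Big(\frac1n\sum_{k=1}^n\frac{m_{p_k}}{\pi_{p_k}}\Big).\tag{5}$$

## III. Results

### A. Transmission and Current

**Theorem 1.** *Under (3),*
$$\frac1B\le\frac{I_{ref}}{I_{pred}}\le B,\qquad B=\sum_p\pi_pe^{4\theta_p}\le e^{4\theta}.\tag{6}$$
*Moreover, $|m_p|\le4\theta_p\pi_p$. With $m=\sum_pm_p$ and $r=\sum_p\pi_p(e^{4\theta_p}-1-4\theta_p)$,*
$$\frac1{1-m+r}\le\frac{I_{ref}}{I_{pred}}\le1+m+r,\tag{7}$$
$$\Big|\ln\frac{I_{ref}}{I_{pred}}-m\Big|\le8\theta^2.\tag{8}$$

*Proof.* Steps 1 to 3 are carried out at a fixed energy.

*Step 1: the error acts on each terminal separately.* Let $X=\operatorname{diag}(X_p)$, so that $G'^{-1}=G^{-1}-WXW^T$. This matrix is invertible. Indeed, if it annihilates $\psi$, the imaginary part of its quadratic form gives $W^T\psi=0$. Then $G^{-1}\psi=0$, so $\psi=0$.

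For an incoming amplitude $c$, put $\psi=GWc$ and $d=sc=c-iW^T\psi$. Then
$$G'^{-1}\psi=Wc',\qquad c'=c+iX(c-d).$$
The outgoing amplitude for $H'$ is therefore $s'c'=c'-iW^T\psi=d+iX(c-d)$. Hence
$$g=\begin{pmatrix}1+iX&-iX\\ iX&1-iX\end{pmatrix}$$
maps the graph $\Lambda=\{(c,sc)\}$ into the graph $\Lambda'$ of $s'$. Changing the sign of $X$ inverts $g$, and the graphs have equal dimension, so $g\Lambda=\Lambda'$.

On the block of terminal $p$, $g^\dagger g$ has diagonal entries $1+2X_p^2=\cosh2\Theta_p$ and upper right entry $-2X_p(X_p+i)=-\Phi_p\sinh2\Theta_p$. Since $\Phi_p$ is unitary and commutes with $\Theta_p$, we have $g^\dagger g=e^Y$, where $Y$ is block diagonal with
$$Y_p=-2\begin{pmatrix}0&\Theta_p\Phi_p\\ \Theta_p\Phi_p^\dagger&0\end{pmatrix},\qquad\|Y_p\|\le2\theta_p.\tag{9}$$

*Step 2: the dissipation as a norm.* Let $P$ be the orthogonal projector onto $\Lambda$ and $Q=1-P$. For a real vector $z$, let $F_z$ multiply all amplitudes of terminal $p$ by $z_p$. Set
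$$Z_z=\sqrt2\,QF_zP.$$
The isometries $J_\pm c=(c,\pm sc)/\sqrt2$ satisfy $P=J_+J_+^\dagger$ and $Q=J_-J_-^\dagger$. Thus
$$Z_z=\tfrac1{\sqrt2}J_-N_zJ_+^\dagger,\qquad N_z=F_z-s^\dagger F_zs.$$
The matrix $sN_z$ has blocks $s_{pq}(z_q-z_p)$. With $\langle A_1,A_2\rangle=\operatorname{Re}\operatorname{Tr}A_1^\dagger A_2$, it follows that
$$\langle Z_z,Z_{\tilde z}\rangle=D(z,\tilde z).\tag{10}$$
Write $Z=Z_f$ and $N=N_f$. Then $ZZ^\dagger$ (upper signs) and $Z^\dagger Z$ (lower signs) equal
$$\frac14\begin{pmatrix}N^2&\mp N^2s^\dagger\\ \mp sN^2&sN^2s^\dagger\end{pmatrix}.\tag{11}$$
The traces of $(N^2)_{pp}$ and $(sN^2s^\dagger)_{pp}$ are the squared norms of block column $p$ and block row $p$ of $sN$. Both equal $\sum_qT_{pq}(f_p-f_q)^2$. Therefore
$$\operatorname{Tr}(ZZ^\dagger)_{pp}=\operatorname{Tr}(Z^\dagger Z)_{pp}=\tfrac12\sum_qT_{pq}(f_p-f_q)^2.\tag{12}$$

*Step 3: comparison of the two devices.* From $g\Lambda=\Lambda'$ we get $Q'g=Q'gQ$ and $g^{-1}P'=Pg^{-1}P'$. Also, $F_z$ commutes with $g$. This gives the first identity below, and exchanging the devices gives the second:
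$$Z'_z=Q'gZ_zg^{-1}P',\qquad Z_z=Qg^{-1}Z'_zgP.$$
Using $f$ as a trial vector for $H'$ in (1), we find
$$T'\le\|Z'_f\|_F^2\le\|gZg^{-1}\|_F^2=\operatorname{Tr}(Z^\dagger e^YZe^{-Y}).\tag{13}$$
Using $f'$ as a trial vector for $H$, together with $Z=QZP$, we find
$$T=\langle Z,Z_{f'}\rangle=\langle(g^\dagger)^{-1}Zg^\dagger,Z'_{f'}\rangle.$$
Since $\|Z'_{f'}\|_F^2=T'$, the Cauchy–Schwarz inequality yields
$$T^2\le T'\operatorname{Tr}(Z^\dagger e^{-Y}Ze^Y).\tag{14}$$

*Step 4: averaging.* Choose an orthonormal eigenbasis of $Y$ in which each vector $\alpha$ belongs to one terminal $p(\alpha)$, and call its eigenvalue $y_\alpha$. By (10), $|Z_{\alpha\beta}|^2d\nu/I_{pred}$ is a probability distribution on the triples $(E,\alpha,\beta)$. By (12), both $p(\alpha)$ and $p(\beta)$ have distribution $\pi$.

Let $\xi=y_\alpha-y_\beta$. We integrate (13) over energy. We also integrate the square root of (14) and apply Cauchy–Schwarz again. The result is
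$$\frac1{\mathbb Ee^{-\xi}}\le\frac{I_{ref}}{I_{pred}}\le\mathbb Ee^{\xi}.\tag{15}$$

The contribution of terminal $p$ to $\mathbb E\xi$ is
$$\frac1{I_{pred}}\int\operatorname{Tr}\big[Y_p(ZZ^\dagger-Z^\dagger Z)_{pp}\big]d\nu.$$
Its modulus is at most $4\theta_p\pi_p$ by (9) and (12). By (9) and (11), its integrand is $2\operatorname{Re}\operatorname{Tr}[\Theta_p\Phi_p(sN^2)_{pp}]$. Expanding
$$sN^2=sF^2-sFs^\dagger Fs-FsF+F^2s$$
shows that the contribution equals $m_p$. Hence $\mathbb E\xi=m$.

The function $\kappa(x)=e^x-1-x$ is convex and increases for $x\ge0$. Also, $\kappa(x)\le\kappa(|x|)$. Since $|\xi|\le2\theta_{p(\alpha)}+2\theta_{p(\beta)}$,
$$\kappa(\pm\xi)\le\tfrac12\kappa(4\theta_{p(\alpha)})+\tfrac12\kappa(4\theta_{p(\beta)}).$$
Thus $\mathbb Ee^{\pm\xi}\le1\pm m+r\le B$, which proves (6) and (7).

Finally, Hoeffding's lemma [15] states that $\mathbb Ee^{\zeta}\le e^{\mathbb E\zeta+\ell^2/8}$ if $\zeta$ lies in an interval of length $\ell$. Taking $\zeta=\pm\xi$ and $\ell=8\theta$ in (15) proves (8). ∎

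With $\nu$ concentrated at one energy, (6) gives
$$e^{-4\theta}T(E)\le T'(E)\le e^{4\theta}T(E).$$
Transmission peaks and deep minima therefore obey the same relative bound.

To first order, $B-1=4\sum_p\pi_pu_p$. This is an MAE weighted by dissipation, and it provides a training objective. Condition (3) is symmetric in $H$ and $H'$, so (6) also holds with
$$B'=\sum_p\pi'_p\Big(u_p+\sqrt{1+u_p^2}\Big)^4.$$
The weights $\pi'$ are computed once per training structure. For both choices in Section II-B, $B'$ is convex in the network outputs. It is also a sum of local terms, so it can be minimized slice by slice with augmented partitioning [16].

### B. Corrected Current

**Theorem 2.** *For every device satisfying (3), the estimate (5) obeys*
$$\Big(\mathbb E\ln^2\frac{I_{corr}}{I_{ref}}\Big)^{1/2}\le8\theta^2+\frac{4\theta}{\sqrt n}.\tag{16}$$
*For $0<a<1$, the logarithmic error is at most $8\theta^2+4\theta\sqrt{2\ln(2/a)/n}$ with probability at least $1-a$.*

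*Proof.* By Theorem 1, the independent variables $m_{p_k}/\pi_{p_k}$ have mean $m$ and lie in $[-4\theta,4\theta]$. Their average has variance at most $16\theta^2/n$. By Hoeffding's inequality [15], it deviates from $m$ by more than $x$ with probability at most $2e^{-nx^2/(32\theta^2)}$. Adding (8) gives both claims. ∎

A root-mean-square (RMS) error $\delta$ is thus guaranteed by $\theta\le\sqrt\delta/4$ and $n\ge4/\delta$, for any number of atoms. The uncorrected current needs $\theta\le\delta/4$ in the worst case. Table I gives examples.

**Table I.** Bounds on the logarithmic current error, evaluated from (6) and (16).

| $\theta$ | Direct use of $H$ | Spot checks $n$ | Corrected (RMS) |
|---|---|---|---|
| 0.100 | 0.40 | 25 | 0.16 |
| 0.050 | 0.20 | 100 | 0.04 |
| 0.025 | 0.10 | 400 | 0.01 |

The checks need not be exact. Suppose they return fixed matrices $\tilde V_p$ with $\pm(\tilde V_p-V_p)\preceq\tilde u\,\Gamma_p$. Theorem 2 then applies to $H+\sum_p\tilde V_p$, with $u_p+\tilde u$ in place of $u_p$. By Theorem 1, passing from this matrix to $H'$ adds at most $4\operatorname{arsinh}\tilde u$ to the error.

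### C. Optimality

Below, an *estimator* knows $H$ and the terminals. It may choose its spot checks adaptively and at random.

**Theorem 3.**

*(a) For any finite distribution of the values $\theta_p$ under $\pi$, the upper bound $B$ can be approached arbitrarily closely. Both limits $e^{\pm4\theta}$ can be approached as well.*

*(b) Let $u=\sinh\theta\le0.4$ and $n\ge1$. Over all devices and measures $\nu$ satisfying (3) with $u_p\le u$, every estimator with $n$ checks has a worst-case RMS logarithmic error of at least*
$$\frac{4\theta e^{-4\theta}}{\sqrt n+1}.$$

*(c) Fix a positive bias and temperature, $\varepsilon>0$, $C>1$ and an integer $M$. There are ballistic devices with $2M$ orbitals and a common $H$, in which $H'$ differs from $H$ in at most one entry, by $\varepsilon$, with the following property. Any estimator that finds $I_{ref}$ within a factor $C$ with probability at least $2/3$ on each of them needs at least $M/3$ checks.*

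*Proof.* We use parallel copies of a minimal broken filament. It consists of two levels $E_1,E_2$ joined by a hopping $t$. One is coupled to a source terminal and the other to a drain terminal, each with broadening $\gamma$. With $x_j=2(E-E_j)/\gamma$ and $\tau=2t/\gamma$,
$$T=\frac{4\tau^2}{|(x_1+i)(x_2+i)-\tau^2|^2}=\frac{4\tau^2\,(1+O(\tau^2))}{(1+x_1^2)(1+x_2^2)},\tag{17}$$
uniformly in $x_1,x_2$. An error $X_j$ changes $x_j$ to $x_j-2X_j$. We let $\tau\to0$, and in (a) and (b) we take $\nu$ at a single energy.

(a) In filament $k$, let $x_1=x_2=e^{\theta_k}$ and $X_1=X_2=\sinh\theta_k$. Then $x'_1=x'_2=e^{-\theta_k}$, so (17) is multiplied by $e^{4\theta_k}$. The total weight $\pi$ of the filament is its share of $I_{pred}$, which the ratios of the hoppings can set arbitrarily. The current ratio therefore tends to $B$. For a single filament, exchanging $H$ and $H'$ gives $e^{-4\theta}$.

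(b) Take $M$ identical filaments with $x_1=x_2=1$. Each has $X_1=X_2=\pm u$ with an unknown sign, which multiplies its current by $A_\pm=(1\mp2u+2u^2)^{-2}$. Theorem 1 gives $A_+\le e^{4\theta}$. For $u\le0.4$,
$$A_+-A_-=\frac{8u(1+2u^2)}{(1+4u^4)^2}\ge8u\ge8\theta.$$
If $q_M$ is the fraction of plus signs, then
$$\ln(I_{ref}/I_{pred})=\ln[A_-+q_M(A_+-A_-)].$$
This function of $q_M$ has slope at least $8\theta e^{-4\theta}$. By clipping to its range and inverting, an estimate with RMS error $\delta$ gives one of $q_M$ with RMS error at most $\delta e^{4\theta}/(8\theta)$.

Following Hodges and Lehmann [17], draw $q$ from the Beta distribution with both parameters equal to $b=\sqrt n/2$. Make the signs independently positive with probability $q$. Any strategy observes at most $n$ of these conditionally independent signs. Its mean square error for $q$ is therefore at least the mean posterior variance,
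$$\frac{b^2}{2b(2b+1)(2b+n)}=\frac1{4(\sqrt n+1)^2}.$$
Since $\mathbb E(q_M-q)^2\le1/(4M)$, letting $M\to\infty$ proves the claim.

(c) Let $H$ describe $M$ identical filaments with $E_2=E_1+\varepsilon$. Either $H'=H$, or one filament has $E'_2=E_1$. The density $w=d\nu/dE$ is positive, bounded and continuous. Integrating the product of Lorentzians in (17) shows that a detuned filament carries at most $4\pi t^2\gamma\max w/(\varepsilon^2+\gamma^2)$. An aligned one carries $4\pi t^2w(E_1)(1+o(1))/\gamma$ as $\gamma\to0$. For small $\gamma$, one alignment thus raises the total current by more than $C^2$, and no output is correct in both cases.

When $H'=H$, some filament is checked with probability at most $n/M$. If that filament is aligned instead, the estimator runs identically unless it checks it. It then fails with probability at least $2/3-n/M$. Hence $n\ge M/3$. ∎

For $1\ll n\ll\theta^{-2}$, the bounds in (16) and Theorem 3(b) agree to leading order. Part (c) shows that no positive MAE, however small, guarantees a ballistic current. Some condition relating the error to the broadening, such as (3), is needed.

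### D. Coherent Regions

One may wish to leave a tunnel barrier, or the whole device, without probes. Theorem 1 can then be combined with a standard componentwise perturbation bound [18].

Let $H'-H=\sum_pV_p+U$, where the $V_p$ satisfy the inequalities in (3) and the atomic blocks of $U$ obey $\|U_{ij}\|\le\mathcal E_{ij}$. At a fixed energy, set $\mathcal G_{ij}=\|G_{ij}\|$ and $\Psi_{ip}=\|P_iGW_p\|_F$. If $\mathcal{GE}$ has spectral radius below one, define
$$R=\Psi^T\mathcal E(1-\mathcal{GE})^{-1}\Psi.$$

**Corollary 4.** *Suppose that $0\le\eta<1$ and that $\frac12\sum_{p,q}R_{pq}^2(z_p-z_q)^2\le\eta^2D(z,z)$ for all $z$. Then*
$$(1-\eta)^2e^{-4\theta}\,T\le T'\le(1+\eta)^2e^{4\theta}\,T.$$

*Proof.* The Green's function of $H+U$ is $G+GU\sum_{k\ge0}(GU)^kG$. Bounding each block by its norm shows that the series converges and that $s_{pq}$ changes by at most $R_{pq}$ in Frobenius norm. By the triangle inequality, $\sqrt{D(z,z)}$ changes by at most the fraction $\eta$ for every $z$. Minimizing over $z$ as in (1) gives the factors $(1\pm\eta)^2$. Theorem 1, applied from $H+U$ to $H'$, gives the remaining factors. ∎

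The smallest $\eta^2$ is a generalized eigenvalue of two graph Laplacians, built from the ML solution and the tolerances $\mathcal E$. In the ballistic setting of [1], with contacts 1 and 2, $\theta=0$ and $\eta=R_{12}/\sqrt T$. The test can be inconclusive near narrow resonances, as Theorem 3(c) requires.

## IV. Conclusion

We proved an optimal, size-independent bound on the relative error of the transmission and current computed from an ML Hamiltonian with elastic dephasing. A number of local DFT evaluations that does not grow with the device reduces this error to second order, at an asymptotically optimal sampling cost. The same analysis provides a training loss that bounds the current error.

We trained no network and report no new MAE. The theorems compare ML and DFT within the same transport model and need bounds on the local errors. Probes can also raise the current of a broken filament well above its ballistic value, so their strength must be chosen on physical grounds. The node errors of [1], 42 to 50 meV, are too large for a useful bound at broadenings of a few tens of meV. Future work includes measuring the $u_p$ of more accurate models [2], [4] and extending the bounds to inelastic scattering and self-consistent electrostatics.
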